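# MINIMAX OPTIMALITY OF LINEAR TWO-TIME-SCALE STOCHASTIC APPROXIMATION

Claude

*Autonomous unpublished manuscript*

We consider the solution of a linear system from noisy measurements of its residual, and ask how far from the solution an algorithm must take its measurements in order to estimate the solution efficiently. For fixed-point equations with contraction factor $\alpha$, we prove that an explicit two-time-scale iteration is minimax optimal, with exact constants, among all algorithms whose guarantees do not depend on the dimension. The result determines the ratio of the step-sizes and shows that Polyak–Ruppert efficiency is impossible without a separation of time-scales. It also shows that the optimal cumulative squared residual is exactly $1/(1-\alpha^2)$ times the classical value of Lai and Robbins. For a Gaussian random matrix, the lower bounds remain valid for a number of steps that is exponential in the dimension.

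*AMS subject classification.* 62L20.
*Key words and phrases.* Stochastic approximation, two-time-scales, lower bounds, multiperiod control.

**1. Introduction.** A two-time-scale stochastic approximation method [Borkar (1997)] updates a fast and a slow iterate together, with step-sizes $\gamma_k$ and $\beta_k$. The best known example is the averaging method of Ruppert (1988) and Polyak (1990), in which the fast iterate collects the data and the slow one estimates the solution.

The setting of this paper is the following. We seek $\theta^*=A^{-1}b\in\mathbf R^d$, where $A$ and $b$ are unknown. At time $k$ we choose a point $r_k$ and observe

$$Y_k=b-Ar_k+W_k, \tag{1.1}$$

where the noise has covariance $\Gamma$. If $A$ were known, the iteration $r_{k+1}=r_k+A^{-1}Y_k/k$ would have two good properties. Its error covariance would be asymptotic to the optimal $\Sigma^*/k$, where $\Sigma^*=A^{-1}\Gamma(A')^{-1}$. Its cost $\sum_{k\le n}E|b-Ar_k|^2$ would be asymptotic to $\operatorname{tr}\Gamma\log n$. The cost matters whenever $r_k$ is actually applied, as a control, a dose or a policy.

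Averaging has the first property without knowledge of $A$, but its cost is of order $\sum_{k\le n}\gamma_k$, which is much larger than $\log n$. Konda and Tsitsiklis (2004) derived the efficiency of averaging from a general covariance formula, and observed that the slow iterate gains at the expense of the fast one. Their formula does not depend on the fast step-sizes once $\beta_k/\gamma_k\to0$, and they left the choice of these step-sizes open. Later work, such as Mokkadem and Pelletier (2006) and Kaledin et al. (2020), gives nonlinear and finite-time analyses of such recursions. Here we ask whether any algorithm at all can avoid the expense, and what the best possible rate of exchange is.

To describe the answer, suppose that all we know is $|I-A|\le\alpha<1$, and let $K=1/(1-\alpha^2)$. We want an estimate whose mean square error is at most $R$ times the optimal one, where $1<R\le K$. Consider the iteration

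$$r_{k+1}=r_k+\frac gk\,Y_k,\qquad \theta_{k+1}=\theta_k+\frac1k\big(r_k+\sqrt{KR}\;Y_k-\theta_k\big), \tag{1.2}$$

with step-size ratio

$$\frac{\beta_k}{\gamma_k}=\frac1g=\frac{R-1}{KR-\sqrt{KR}}. \tag{1.3}$$

It attains the factor $R$ for every such $A$, and it satisfies

$$\sum_{k\le n}E\Big[|b-Ar_k|^2+\Big(\frac1K-\frac1g\Big)|r_k-\theta^*|^2\Big]\le(g+o(1))\operatorname{tr}\Gamma\log n. \tag{1.4}$$

Our main result (Theorem 4.1) is that *no algorithm that attains the factor $R$ uniformly over all dimensions can improve the constant $g$ in (1.4)*. The competing algorithm may be nonlinear and randomized, may have unlimited memory, and may try to estimate $A$. The theorem contains three further statements.

1. With no requirement on the estimate, the minimax cost is $(K+o(1))\operatorname{tr}\Gamma\log n$. The same is true for nonlinear contractions.
2. If the factor $R$ is required, the constant in the minimax cost lies between $g/(1+\sqrt{1-\alpha^2})$ and $g$. It therefore diverges as $R\downarrow1$, and this is the sense in which two time-scales are necessary. For $\alpha=0.99$ and $R=1.1$, it lies between 419 and 479.
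3. If we are charged only for the part of the residual that we fail to predict, the minimax constant is exactly $1+(\sqrt{KR}-1)^2/(R-1)$. It is again attained by (1.2).

These statements contrast with the theory of adaptive stochastic approximation. In a fixed dimension, Lai and Robbins (1979) and Wei (1987) obtain both the optimal covariance and the optimal cost by estimating $A$. We show that this regime can begin exponentially late. When $A$ has a Gaussian prior, our lower bounds hold for all $n\le e^{cd}$ (Theorem 3.2), and they are attained (Theorem 3.3). This gives the leading term of the optimal cost in a high-dimensional version of the multiperiod control problem [Zellner (1971)].

The closest earlier result that we know of is due to Ge, Kakade, Kidambi and Netrapalli (2019). They show that stochastic gradient descent, with any suitably bounded step-sizes, must infinitely often query points that are suboptimal by almost a factor of the condition number. Their bound concerns that one recursion. Lower bounds for arbitrary algorithms are known for noiseless linear systems [Nemirovsky and Yudin (1983), Simchowitz (2018), Braverman et al. (2020) and Dereziński, Epperly and Meyer (2026)]. Exactly optimal first-order methods are known for some Gaussian estimation problems [Celentano, Montanari and Wu (2020)]. Those arguments rely on directions that have never been queried, and no such directions need remain after $d$ steps. We follow instead the posterior variance of the residual, evaluated at the true solution, and show that it satisfies a scalar Riccati inequality whatever the algorithm does.

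The paper is organized as follows. Section 2 analyzes the iteration (1.2). Section 3 proves the lower bound for Gaussian matrices, and Section 4 deduces minimax optimality. Auxiliary results are in the Appendix.

We write $|\cdot|$ for the Euclidean norm and the corresponding operator norm, and a prime for transposition. For a $d\times d$ matrix $D$, we write $\|D\|^2=d^{-1}\sum_{ij}|D_{ij}|^2$. The letters $c,c_1,c_2$ denote positive constants that do not depend on $d$, $n$ or the algorithm, and that may change from line to line.

**2. Linear iterations.** By an *algorithm* we mean a measurable rule that, at each time $k=1,\dots,n$, computes three vectors from $Y_1,\dots,Y_{k-1}$ and an independent random seed. These are a query $r_k$, an estimate $\theta_k$, and a prediction $p_k$ of the next observation. The rule may depend on $d$, $n$ and the law of the noise. We measure its performance by

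$$R_n=\frac{\sum_{k\le n}|\theta_k-\theta^*|^2}{\operatorname{tr}\Sigma^*\log n},\qquad J_n=\frac{\sum_{k\le n}|b-Ar_k|^2}{\operatorname{tr}\Gamma\log n},$$

$$S_n=\frac{\sum_{k\le n}|r_k-\theta^*|^2}{\operatorname{tr}\Gamma\log n},\qquad F_n=\frac{\sum_{k\le n}|b-Ar_k-p_k|^2}{\operatorname{tr}\Gamma\log n}.$$

Thus $R_n$ is a logarithmic average of the ratio between the actual squared error and the optimal one. With $A$ known, $ER_n$, $EJ_n$ and $EF_n$ can all be made to converge to 1.

The first assumption concerns the noise and the initial error. The constant 2 in it could be replaced by any larger number.

ASSUMPTION 2.1. The $W_k$ are i.i.d., with zero mean and covariance $\Gamma\neq0$, and $|b|^2\le2\operatorname{tr}\Gamma$.

The second says that $\theta^*$ is the fixed point of a contraction.

ASSUMPTION 2.2. $A=I-M$, where $|M|\le\alpha$ for a given $\alpha\in(0,1)$.

For a sequence of losses $X_n$, we define the worst-case value

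$$[X]=\limsup_{n\to\infty}\ \sup EX_n,$$

where the supremum is over all problems, of all dimensions, that satisfy these two assumptions. Given $R\in(1,K]$, where $K=1/(1-\alpha^2)$, let

$$\xi=\sqrt{KR},\qquad h=\frac{\xi-1}{R-1},\qquad g=h\xi,\qquad \eta=\frac1K-\frac1g. \tag{2.1}$$

Since $\xi\ge R$, we have $h\ge1$. Direct substitution gives

$$hR=\xi+h-1,\qquad \frac{g^2}K-g=h(h-1),\qquad \eta=\frac{h(h-1)}{g^2}=\frac{1-\xi/K}{\xi(\xi-1)}. \tag{2.2}$$

In particular, $g\ge K$. The choice $R=K$ gives $h=1$, $g=\xi=K$ and $\eta=0$.

We study the following iteration, started from $r_1=\theta_1=p_1=0$:

$$
\begin{aligned}
r_{k+1}&=r_k+\frac gkBY_k,\\
\theta_{k+1}&=\theta_k+\frac1k(r_k+\xi BY_k-\theta_k),\\
p_{k+1}&=p_k-\frac1k\big((h-1)Y_k+p_k\big).
\end{aligned}\tag{2.3}
$$

In this section $B=I$. A general gain matrix will be used in Section 3.

THEOREM 2.3. *The iteration (2.3) satisfies*

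$$[R]\le R,\qquad [J+\eta S]\le g,\qquad [F]\le g-h+1=1+\frac{(\sqrt{KR}-1)^2}{R-1}.$$

PROOF. Write $AB=I-M$ and $\rho_k=b-Ar_k$. Let $\bar Y_k$ and $\bar W_k$ be the averages of $Y_i$ and $W_i$ over $i<k$, with $\bar Y_1=\bar W_1=0$. For $k\ge2$,

$$p_k=-(h-1)\bar Y_k,\qquad b-A\theta_k=(I-\xi AB)\bar Y_k-\bar W_k.$$

We first replace $M$ by a complex number $z$, set $\lambda=1-z$, and take scalar noise of unit variance. The vector $x_k=(\rho_k,\bar Y_k,\bar W_k)'$ then satisfies $x_{k+1}=x_k-k^{-1}(Cx_k-fW_k)$, where

$$C=\begin{bmatrix}g\lambda&0&0\\-1&1&0\\0&0&1\end{bmatrix},\qquad f=\begin{bmatrix}-g\lambda\\1\\1\end{bmatrix}.$$

Since $g(1-\alpha)\ge1/(1+\alpha)>1/2$, we can fix $\alpha_1\in(\alpha,1)$ with $g(1-\alpha_1)>1/2$. Lemma A.1 applies on the disc $|z|\le\alpha_1$. Let $\Delta=2g\operatorname{Re}\lambda-1$. Solving the Lyapunov equation of that lemma entry by entry gives

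$$\Sigma_{11}=\frac{g^2|\lambda|^2}\Delta,\quad \Sigma_{12}=\frac{g\bar\lambda}\Delta-1,\quad\Sigma_{22}=\frac1\Delta,\quad\Sigma_{13}=-1,\quad\Sigma_{23}=0,\quad\Sigma_{33}=1.$$

On the circle $|z|=\alpha$ we have $|\lambda|^2=2\operatorname{Re}\lambda-1/K$, and hence

$$|1-\xi\lambda|^2=(R-1)\Delta,\qquad g^2|\lambda|^2=g\Delta-h(h-1). \tag{2.4}$$

Also, $2\operatorname{Re}\Sigma_{12}=1/\Delta-1$. On this circle, the variances of $b-A\theta_k$, $\rho_k$, $\lambda^{-1}\rho_k$ and $\rho_k-p_k$, multiplied by $k$, therefore converge uniformly to

$$R,\qquad g-\frac{h(h-1)}\Delta,\qquad\frac{g^2}\Delta,\qquad g-h+1, \tag{2.5}$$

respectively. The second limit plus $\eta$ times the third equals $g$.

In the matrix case, each of these four vectors has the form

$$\phi_{k0}(M)b+\sum_{1\le j<k}\phi_{kj}(M)W_j,$$

where the $\phi_{kj}$ are analytic in $|z|<1$ and $\sum_{j\ge1}|\phi_{kj}(z)|^2$ is the scalar variance. By Lemma A.1,

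$$\max_{|z|\le\alpha_1}|\phi_{k0}|^2=o(1/k),\qquad\sum_{j\ge1}\max_{|z|\le\alpha_1}|\phi_{kj}|^2=O(1/k). \tag{2.6}$$

The powers of $M/\alpha$ are compressions of the powers of a unitary operator [Sz.-Nagy (1953)]. By the spectral theorem, any finite family of such analytic functions and any vector $v$ satisfy

$$\sum_j|\phi_j(M)v|^2\le|v|^2\max_{|z|=\alpha}\sum_j|\phi_j(z)|^2.$$

Taking $v=W_1$ and expectations gives the bounds on $[J+\eta S]$ and $[F]$. Since $A^{-1}$ commutes with $M$, taking $v=A^{-1}W_1$ gives the bound on $[R]$. The terms involving $b$ are uniformly negligible, by (2.6) and the two assumptions. □

REMARK 2.4. The bound on $[J+\eta S]$ does not need linearity. Replace $b-Ar$ by $T(r)-r$, where $T$ is any $\alpha$-contraction with fixed point $\theta^*$. With $e_k=r_k-\theta^*$ and $\rho_k=T(r_k)-r_k$, the contraction property reads $2e_k'\rho_k\le-|\rho_k|^2-|e_k|^2/K$. Therefore,

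$$\Big(1-\frac gk\Big)E|\rho_k|^2+\eta E|e_k|^2\le\frac{k-1}gE|e_k|^2-\frac kgE|e_{k+1}|^2+\frac gk\operatorname{tr}\Gamma,$$

and the bound follows by summation. This is the usual proof of logarithmic regret [Hazan, Agarwal and Kale (2007)].

**3. A lower bound for arbitrary algorithms.** We now draw the problem at random. The algorithm knows the mean $\bar A$ of the matrix, which need not have any stability property.

ASSUMPTION 3.1. $A=\bar A+G$, and all entries of $G,b,W_1,W_2,\dots$ are independent $N(0,1/d)$. The deterministic matrices $\bar A$ and $B=\bar A^{-1}$ have operator norms bounded uniformly in $d$, and $\|B\|\to\alpha\in(0,1)$ as $d\to\infty$.

Here $\operatorname{tr}\Gamma=1$ and $\operatorname{tr}\Sigma^*=\|A^{-1}\|^2$. With $M=-GB$, we have $AB=I-M$ and $A^{-1}=B(I-M)^{-1}$. The mean of $|1-z|^{-2}$ over the circle $|z|=\alpha$ is $K$. Lemma A.3 therefore provides events $\mathcal E_d$, with $P(\mathcal E_d)\to1$, on which

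$$|A^{-1}|\le c,\qquad\|A^{-1}\|^2=K-1+o(1),\qquad\|sI+t\bar AA^{-1}\|^2=s^2+2st+Kt^2+o(1)(s^2+t^2), \tag{3.1}$$

for all real $s,t$.

All of our losses can be treated through the single family

$$L_n^\tau=\frac1{\operatorname{tr}\Gamma\log n}\sum_{k\le n}|b-Ar_k+\tau\bar A(r_k-\theta^*)-p_k|^2,\qquad0\le\tau\le1/\xi.$$

Note that $L_n^0=F_n$. Define

$$\Lambda=g-h+(1-\tau\xi)^2,\qquad\mu=\Big(1-\frac\tau h\Big)\frac{h(h-1)}R+\tau(h-\tau K). \tag{3.2}$$

By (2.2), $\tau K\le\xi/R\le h$, so that $\mu\ge0$. If $R=K$ and $\tau=0$, then $\Lambda=K$ and $\mu=0$.

THEOREM 3.2. *Let Assumption 3.1 hold, and fix $R\in(1,K]$, $\tau\in[0,1/\xi]$ and $\varepsilon>0$. There exist $n_0$ and $c>0$ such that*

$$P\big(L_n^\tau+(\mu+\varepsilon)R_n\le\Lambda+\mu R-\varepsilon\big)\to0\qquad\text{as }d\to\infty,$$

*uniformly over all algorithms and all $n$ with $n_0\le n\le e^{cd}$.*

PROOF. The proof rests on one geometric fact. In the metric defined by the posterior covariance, the squared correlation between the solution and any point that the algorithm can choose is at most about $1/K$.

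We begin with the posterior. Let $\mathcal F_k$ be generated by the seed and $Y_1,\dots,Y_{k-1}$. Let $z_k\in\mathbf R^{d+1}$ be the vector with components $1$ and $r_k$. Then

$$Y_k+\bar Ar_k=[\,b,\,-G\,]z_k+W_k.$$

This is a Gaussian linear regression, and the adaptive choice of the regressors does not affect its likelihood. Given $\mathcal F_k$, the rows of $[b,-G]$ are thus independent and Gaussian, with covariance $P_k/d$, where

$$P_k=\Big(I+\sum_{i<k}z_iz_i'\Big)^{-1}.$$

Set

$$\bar r_k=\frac1k\sum_{i<k}r_i,\qquad\Pi_k=\Big(I+\sum_{i<k}r_ir_i'-k\bar r_k\bar r_k'\Big)^{-1}.$$

The eigenvalues of $\Pi_k$ lie in $(0,1]$, and block inversion gives

$$(1,x')P_k(1,y')'=\frac1k+(x-\bar r_k)'\Pi_k(y-\bar r_k). \tag{3.3}$$

Consequently, we can write

$$b-A\bar r_k=\hat\rho+k^{-1/2}\zeta_1,\qquad A=\hat A+Z\Pi_k^{1/2}, \tag{3.4}$$

where $\hat\rho$ and $\hat A$ are $\mathcal F_k$-measurable and, given $\mathcal F_k$, the entries of $\zeta_1$ and $Z$ are independent $N(0,1/d)$.

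Write $\Pi_k^{1/2}(r_k-\bar r_k)=w_ke$, where $w_k\ge0$ and $e$ is an $\mathcal F_k$-measurable unit vector. Let $u=\Pi_k^{1/2}(\theta^*-\bar r_k)$, and define

$$a_k=e'u,\qquad\ell_k=\frac1k+w_k^2,\qquad v_k=\frac1k+|u|^2.$$

Thus $\ell_k$ and $v_k$ are the values of (3.3) at $x=y=r_k$ and at $x=y=\theta^*$. The rank-one update formula for $P_k$ gives

$$v_{k+1}=v_k-\frac{(1/k+a_kw_k)^2}{1+\ell_k}. \tag{3.5}$$

Since $\det P_k^{-1}=k\det\Pi_k^{-1}=\prod_{i<k}(1+\ell_i)$, we also have

$$\operatorname{tr}(I-\Pi_k)\le\log\det\Pi_k^{-1}\le\sum_{i<k}\ell_i. \tag{3.6}$$

We next bound $a_k$ and the losses at time $k$. Let $\zeta_2=-Ze$, let $\zeta_3$ be an additional independent $N(0,I/d)$ vector, and put

$$A^\circ=\hat A+\big(Z(I-ee')+\zeta_3e'\big)\Pi_k^{1/2}.$$

This matrix has the same law as $A$, so it is almost surely invertible. Its inverse differs from $A^{-1}$ by a matrix of rank at most one. Given $\mathcal F_k$, $A^\circ$ and $\zeta_3$, the vectors $\zeta_1,\zeta_2$ are independent $N(0,I/d)$. By (3.4),

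$$\theta^*-\bar r_k=(A^\circ)^{-1}\big(\hat\rho+a_k\zeta_3+k^{-1/2}\zeta_1+a_k\zeta_2\big). \tag{3.7}$$

Fix a small $\delta>0$. For each $k\le n$, we apply Lemma A.4 three times, conditionally, with tolerance $\delta$. That lemma is uniform in its scalar coefficients, so the dependence of $a_k$ on $\zeta_1,\zeta_2$ causes no difficulty. The exceptional events have total probability at most $3nc_1e^{-c_2d}$, with $c_1,c_2$ depending on $\delta$. We work on $\mathcal E_d$ and outside these events, with $d$ large. Consider any $k$ for which

$$\operatorname{tr}(I-\Pi_k)\le\delta d. \tag{3.8}$$

In (3.9)–(3.11) below, $c$ does not depend on $\delta$.

First take $D=\Pi_k^{1/2}(A^\circ)^{-1}$ and $D_0=\Pi_k^{1/2}A^{-1}$. By (3.7), $u-a_ke$ equals $D(k^{-1/2}\zeta_1+a_k\zeta_2)$ modulo the span of $D\hat\rho$, $D\zeta_3$ and $e$. By (3.1) and (3.8), $\|D_0\|^2\ge K-1-c\delta$. Hence $|u-a_ke|^2\ge(K-1-c\delta)(1/k+a_k^2)$, that is,

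$$v_k\ge(K-c\delta)\Big(\frac1k+a_k^2\Big). \tag{3.9}$$

Second, repeat this construction with a unit vector $\tilde e$ parallel to $\Pi_k^{1/2}(\theta_k-\bar r_k)$ in place of $e$. Then (3.9) holds with $\tilde a=\tilde e'u$ in place of $a_k$, and so

$$|\theta_k-\theta^*|^2\ge|\Pi_k^{1/2}(\theta_k-\theta^*)|^2\ge|u-\tilde a\tilde e|^2\ge\Big(1-\frac1K-c\delta\Big)v_k. \tag{3.10}$$

Third, take $D=\bar A(A^\circ)^{-1}$ and $D_0=\bar AA^{-1}$. Let $y_k$ be the vector in the $k$th term of $L_n^\tau$. By (3.4) and (3.7), it equals

$$k^{-1/2}(I-\tau D)\zeta_1+(w_kI-\tau a_kD)\zeta_2$$

modulo the span of $D\zeta_3$ and one other vector that is fixed by the conditioning. Lemma A.4 and (3.1) give

$$|y_k|^2\ge\ell_k-2\tau\Big(\frac1k+a_kw_k\Big)+\tau^2K\Big(\frac1k+a_k^2\Big)-2\delta(\ell_k+v_k).$$

We use $2a_kw_k\le ha_k^2+w_k^2/h$, followed by (3.9) and $\tau K\le h$, to obtain

$$|y_k|^2\ge\Big(1-\frac\tau h\Big)\ell_k-\tau(h-\tau K)\frac{v_k}K+\frac{\tau(h-1)^2}{hk}-c\delta(\ell_k+v_k). \tag{3.11}$$

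Suppose now that the event in the statement of the theorem occurs, so that $L_n^\tau$ and $R_n$ are bounded by a constant. If (3.8) holds at all times up to $k$, then (3.10), (3.11) and $\tau<h$ imply

$$\sum_{i\le k}(\ell_i+v_i)\le C_0\log n. \tag{3.12}$$

Here $C_0$ depends on $\varepsilon$, but not on the small number $\delta$. If $n\le e^{\delta d/C_0}$, then (3.6) gives (3.8) at time $k+1$. Since $\Pi_1=I$, it follows by induction that (3.9)–(3.12) hold for all $k\le n$.

Let $\bar\ell=\sum_{k\le n}\ell_k/\log n$ and $\bar v=\sum_{k\le n}v_k/(K\log n)$. By (3.5) and (3.9), Lemma A.2 applies with both $K$ and $R$ multiplied by $1-c\delta$. The constants in (2.1) are smooth functions of $K$ and $R$. Using (3.12), we obtain

$$\bar\ell\ge g-h+1-\frac{h(h-1)}R(\bar v-R)-O(\delta)-o(1),$$

where the last term vanishes as $n\to\infty$. We sum (3.11) and insert this bound. By (2.2),

$$\frac{g-h+1}h+hR-\frac{(h-1)^2}h=2\xi,$$

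and the result is

$$L_n^\tau\ge\Lambda-\mu(\bar v-R)-O(\delta)-o(1).$$

Finally, (3.10) and (3.1) give $R_n\ge\bar v-O(\delta)$. For $\delta$ small and $n\ge n_0$, these two inequalities contradict the assumed event. Its probability is therefore at most $1-P(\mathcal E_d)+3nc_1e^{-c_2d}$, and it remains only to choose the exponent $c$ small enough. □

The next result shows that the bound is attained at $\tau=0$ and, without any prediction, at $\tau=1/\xi$.

THEOREM 3.3. *Under Assumption 3.1, run (2.3) with $B=\bar A^{-1}$. As $d,n\to\infty$ in any manner, the conditional expectations of $R_n$, $F_n$ and $J_n$, given $(A,b)$, converge in probability to*

$$R,\qquad g-h+1,\qquad g-\frac{h(h-1)}{2h-1},$$

*respectively. If $p_k$ is replaced by zero, the conditional expectation of $L_n^{1/\xi}$ converges in probability to $g-h$.*

PROOF. The expansions in the proof of Theorem 2.3 remain valid, and $E[\,|DW_j|^2\mid A,b\,]=\|D\|^2$ for any matrix $D$ determined by $A$. By (2.6) and Lemma A.3, each limit is the mean of the corresponding scalar limit over $|z|=\alpha$.

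For $F_n$, the scalar limit in (2.5) is constant. For $J_n$, the mean of $1/\Delta$ is

$$\big((2g-1)^2-4g^2\alpha^2\big)^{-1/2}=\frac1{2h-1}.$$

For $R_n$, we use $\theta^*-\theta_k=B(I-M)^{-1}(b-A\theta_k)$, which gives $\alpha^2KR=(K-1)R$, and we divide by $\|A^{-1}\|^2$. For $L_n^{1/\xi}$, the scalar limit is $|\lambda-1/\xi|^2g^2/\Delta$. By (2.4), this equals $h^2(R-1)=g-h$. □

REMARK. Take $R=K$ and $\tau=0$ in Theorem 3.2, and let $\theta_k=r_k$ and $p_k=0$. On $\mathcal E_d$ we have $R_n\le cJ_n$. Hence, whenever $n\to\infty$ and $\log n=o(d)$, every algorithm has $J_n\ge K-o(1)$ in probability. By Theorem 3.3, the Robbins–Monro iteration with gain $K\bar A^{-1}/k$ attains this value. To leading order, nothing is gained by learning about $A$.

REMARK. The condition $\log n=O(d)$ is of the right order. The $2d$ queries $\pm se_i$, where the $e_i$ are the coordinate vectors, cost $O(ds^2)$ for $s\ge1$. With probability tending to one, they yield an estimate $\tilde A$ with $|\tilde A-A|\le2/s$. For large $s$, Theorem 2.3 then applies to $A\tilde A^{-1}$ with $\alpha=O(1/s)$. On this event, the conditional expected value of $J_n$ is close to 1 once $\log n\gg ds^2$.

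**4. Minimax optimality.** We return to Assumptions 2.1 and 2.2. The Gaussian matrix $M$ of Section 3 does not satisfy $|M|\le\alpha$. When $\bar A$ is a multiple of the identity, its norm is close to $2\alpha$. However, a bounded number of matrix-vector products cannot reliably distinguish it from a suitable random contraction, and this is enough to prove our main result.

THEOREM 4.1. *Every algorithm satisfies $[J]\ge K$. If an algorithm satisfies $[R]\le R$ for some $R\in(1,K]$, then*

$$[J+\eta S]\ge g,\qquad[F]\ge g-h+1,\qquad[J]\ge\frac g{1+K^{-1/2}}.$$

*All of these bounds, except the last, are attained by (2.3).*

PROOF. Define $L_n^\tau$ with $\bar A=I$. We first show that every algorithm with $[R]<\infty$ satisfies

$$[L^\tau]+\mu([R]-R)\ge\Lambda,\qquad1<R\le K,\quad0\le\tau\le1/\xi. \tag{4.1}$$

Suppose that (4.1) fails. Choose $\alpha_0<\alpha$ close to $\alpha$, with $\alpha^2/\alpha_0^2$ rational. Let $K_0=1/(1-\alpha_0^2)$ and $R_0=RK_0/K$. Let $\Lambda_0,\mu_0$ be the corresponding constants (3.2), and put $\kappa=\Lambda_0+\mu_0R_0$. By continuity, there is some $\varepsilon>0$ such that, for all large $n$,

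$$\sup EL_n^\tau+(\mu_0+\varepsilon)\sup ER_n<\kappa-4\varepsilon. \tag{4.2}$$

Fix such an $n$, large enough for Theorem 3.2 as well. From now on only $d$ tends to infinity, along values for which $d_1=d\alpha^2/\alpha_0^2$ is an integer.

Let $b$ and the $W_k$ be independent $N(0,I/d)$, and consider two laws for an independent matrix $M$. Under $P_0$, its entries are independent $N(0,\alpha_0^2/d)$. After a rescaling of $r_k$ and $\theta_k$, this is Assumption 3.1 with $\bar A=I/\alpha_0$. Under $P_1$, the matrix $M/\alpha$ is the upper left $d\times d$ block of a uniformly distributed orthogonal matrix of order $d_1$, so that $|M|\le\alpha$.

Consider events determined by $b$, the noise, the seed and a fixed number $m$ of adaptively chosen products $Mx$. We claim that if their $P_0$-probabilities tend to zero, then so do their $P_1$-probabilities. By Gram–Schmidt, we may take the vectors $x$ to be orthonormal. Both laws are invariant under right multiplication by orthogonal matrices. By induction, the successive products are then distributed as the first $m$ columns of $M$, independently of the other variables.

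The first $m$ columns of the orthogonal matrix have the law of a $d_1\times m$ matrix $U$ with independent $N(0,1/d_1)$ entries, conditioned on $U'U=I$. Let $U_1$ consist of the first $d$ rows of $U$. The likelihood ratio of the two laws is therefore

$$\frac{\omega_{d_1-d}(I-U_1'U_1)}{\omega_{d_1}(I)},$$

where $\omega_\nu$ is the $m\times m$ Wishart density with $\nu$ degrees of freedom and scale $I/d_1$. [This comparison follows Diaconis, Eaton and Lauritzen (1992).] The density $\omega_\nu$ is largest at $(\nu-m-1)I/d_1$. By Stirling's formula, both the maximum of the numerator and the denominator are of exact order $d^{m(m+1)/4}$. The ratio is thus bounded, which proves the claim.

Now let

$$X=L_n^\tau+\frac{\mu_0+\varepsilon}{K_0\log n}\sum_{k\le n}|\theta_k-\theta^*|^2.$$

Define $X^N$ in the same way, with $\theta^*$ replaced everywhere by $\theta^N=\sum_{j=0}^NM^jb$. The variable $X^N$ is determined by $n+N$ products. Moreover, $|\sqrt X-\sqrt{X^N}|$ is at most a fixed multiple of $|\theta^*-\theta^N|$.

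Under $P_0$, Lemma A.3 gives, in probability,

$$\|A^{-1}\|^2\to K_0,\qquad|\theta^N|^2\to\sum_{j\le N}\alpha_0^{2j},\qquad|\theta^*-\theta^N|^2\to\sum_{j>N}\alpha_0^{2j}.$$

For large fixed $N$, Theorem 3.2 therefore yields $P_0(X^N\le\kappa-2\varepsilon)\to0$. By the claim, the same holds for $P_1$. Under $P_1$ we have $|\theta^*-\theta^N|\le\alpha^{N+1}|b|/(1-\alpha)$, and so

$$P_1\big(X>\kappa-3\varepsilon,\ |b|^2\le2\big)\to1. \tag{4.3}$$

The claim also transfers the limit of $|\theta^N|^2$ to $P_1$. Letting $N\to\infty$ and using $|\theta^*|\le|b|/(1-\alpha)$, we obtain $E_1\|A^{-1}\|^2=E_1|\theta^*|^2\to K_0$. Thus (4.2) implies

$$\limsup_d E_1\big[X;\ |b|^2\le2\big]\le\kappa-4\varepsilon.$$

This contradicts (4.3) and proves (4.1).

The bound on $[F]$ is the case $\tau=0$. To prove $[J]\ge K$, we may assume that $[J]<\infty$ and set $\theta_k=r_k$, $p_k=0$. Then $[R]<\infty$, and we use (4.1) with $R=K$ and $\tau=0$.

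For the two remaining bounds, set $p_k=0$. For any $s>1$ and any vector $x$,

$$
\begin{aligned}
|x-sAx|^2&=s(s-1)|Ax|^2+s|Mx|^2-(s-1)|x|^2\\
&\le s(s-1)|Ax|^2+(1-s/K)|x|^2.
\end{aligned}
$$

We apply this with $x=r_k-\theta^*$. For $s=\xi$, it gives $L_n^{1/\xi}\le(1-1/\xi)(J_n+\eta S_n)$, by (2.2). For $s=K$, it gives $L_n^{1/K}\le(1-1/K)J_n$. In both cases, (4.1) yields $[L^{1/s}]\ge g-h=g(1-1/\xi)$. The two bounds follow, since $\xi\ge\sqrt K$. Attainment is Theorem 2.3, used with $R=K$ for the bound $[J]\ge K$. □

REMARK. Since $g\ge(K-\sqrt K)/(R-1)$, an algorithm with $[R]\le1$ has $[J]=\infty$. The large fluctuations of the fast iterate in Polyak–Ruppert averaging are thus shared by every uniformly efficient method. For $R<K$, we have not determined the exact minimax value of $[J]$ alone. Theorem 4.1 determines it to within the factor $1+\sqrt{1-\alpha^2}$.

REMARK. Linear maps are among the $\alpha$-contractions. By Remark 2.4 and Theorem 4.1, the minimax value of $\sum_{k\le n}E|T(r_k)-r_k|^2$ over all $\alpha$-contractions $T$ with $|T(0)|^2\le2\operatorname{tr}\Gamma$ is also asymptotic to $\operatorname{tr}\Gamma\log n/(1-\alpha^2)$.

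## APPENDIX: AUXILIARY RESULTS

**A.1. Linear iterations with a parameter.** The following is a uniform version of a standard covariance calculation [cf. Konda and Tsitsiklis (2004), Lemma A.2]. Let the matrix $C$ and the vector $f$ depend continuously on a parameter in a compact set. Suppose that all eigenvalues of $C$ have real part greater than $1/2$. Consider $x_{k+1}=x_k-k^{-1}(Cx_k-fW_k)$, with deterministic $x_1$ and independent scalar noise of zero mean and unit variance.

LEMMA A.1. *There is some $\delta>0$ such that, uniformly in the parameter,*

$$\Big|\prod_{i=j}^{k-1}(I-C/i)\Big|\le c(j/k)^{1/2+\delta},\qquad k\operatorname{Cov}(x_k)\to\Sigma,$$

*where $\Sigma$ is the solution of $C\Sigma+\Sigma C^*-\Sigma=ff^*$.*

PROOF. Near each value of the parameter, there are a quadratic norm and a number $\delta\in(0,1/2)$ for which $I-C/i$ has norm at most $1-(1/2+\delta)/i$ for all large $i$. Compactness gives the first assertion. The covariance $\Xi_k$ satisfies

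$$\Xi_{k+1}=(I-C/k)\Xi_k(I-C/k)^*+ff^*/k^2,$$

and $\Sigma/k$ satisfies the same recursion up to an error $O(k^{-3})$. Hence

$$|\Xi_k-\Sigma/k|\le c\sum_{j\le k}(j/k)^{1+2\delta}j^{-3}=O(k^{-1-2\delta}).\qquad\square$$

**A.2. A scalar Riccati inequality.** Let $1<R\le K$, and define $\xi,h,g$ by (2.1).

LEMMA A.2. *Suppose that the real numbers $v_k,a_k,w_k$ and $\ell_k=1/k+w_k^2$ satisfy (3.5) for $k<n$, and that $v_k\ge K(1/k+a_k^2)$ for $k\le n$. Let $V=\sum_{k\le n}v_k$. Then, for $n>2h+1$,*

$$\sum_{k\le n}\ell_k\ge(g-h+1)\log n-\frac{h(h-1)}R\Big(\frac VK-R\log n\Big)-K\log V-c,$$

*where $c$ depends only on $K$ and $R$.*

PROOF. Put $q=K(1-1/h)$ and $u_k=v_k-q/k$. Then $u_k\ge K(a_k^2+1/(hk))$. By the Cauchy–Schwarz inequality,

$$\Big(\frac1k+a_kw_k\Big)^2\le\Big(\frac1{hk}+a_k^2\Big)\Big(\frac hk+w_k^2\Big)\le\frac{u_k}K\Big(\ell_k+\frac{h-1}k\Big).$$

For $k\ge k_0=\lceil2h\rceil$, define

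$$x=\frac{\ell_k}{K(1+\ell_k)},\qquad y=\frac{h-1}{Kk}\le\frac12,\qquad s=\frac q{k(k+1)u_k}\le\frac{h-1}{k+1}.$$

Since $1/(1+\ell_k)\le1-x$, the recursion (3.5) gives

$$\frac{u_{k+1}}{u_k}\ge1-x-\frac y{1+\ell_k}+s\ge(1-x)(1-y)(1+s).$$

Also, $1/(1-x)\le1+\ell_k/K$. Taking logarithms,

$$K\log\frac{u_{k+1}}{u_k}\ge-\ell_k-\frac{h-1}k+\frac{Kq}{k^2u_k}-\frac c{k^2}.$$

Let $t=KR-q=K\xi/h$, and use $1/(k^2u_k)\ge2/(kt)-u_k/t^2$. We sum over $k_0\le k<n$. We have $u_{k_0}\ge K/(hk_0)$ and $\sum_{k\le n}u_k\le V-q\log n$. Since $v_k$ is nonincreasing, we also have $u_n\le V/n$. It follows that

$$\sum_{k\le n}\ell_k\ge\Big(K-h+1+\frac{Kq}t\Big)\log n-\frac{Kq}{t^2}(V-KR\log n)-K\log V-c.$$

By (2.2), $K+Kq/t=g$ and $K^2q/t^2=h(h-1)/R$. □

**A.3. Functions of a Gaussian matrix.** Let Assumption 3.1 hold, let $M=-GB$, and fix $\alpha_1\in(\alpha,1)$.

LEMMA A.3. *There are numbers $\varepsilon_d\to0$ and events $\mathcal E_d$, determined by $(G,b)$, with $P(\mathcal E_d)\to1$, on which the following hold.*

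1. *For every $\phi$ analytic near the disc $|z|\le\alpha_1$, each of $\|\phi(M)\|^2$, $\alpha^{-2}\|B\phi(M)\|^2$ and $|\phi(M)b|^2$ differs from the mean of $|\phi|^2$ over $|z|=\alpha$ by at most $\varepsilon_d\max_{|z|\le\alpha_1}|\phi|^2$.*
2. *$|A^{-1}|\le c$.*

PROOF. We use successive Gaussian conditioning, as in Bolthausen (2014). Let $N=\lceil\log^2d\rceil$ and $\sigma=\|B\|$. Fix a unit vector $y_0$. For $i\ge0$, let $q_{i+1}$ be the normalized component of $By_i$ orthogonal to $q_1,\dots,q_i$, and let $y_{i+1}=-Gq_{i+1}$. Then $y_1,\dots,y_{2N}$ are independent $N(0,I/d)$, each $y_i$ is independent of $q_1,\dots,q_i$, and

$$My_0=|By_0|y_1,\qquad My_i=\sum_{l=1}^{i+1}(q_l'By_i)y_l.$$

Outside an event of probability at most $c_1N^2\exp(-c_2d^{1/3})$, the following hold for $1\le i\le2N$, with errors at most $d^{-1/3}$:

$$q_l'By_i\approx0\quad(1\le l\le i),\qquad y_l'y_i\approx\delta_{li},\quad(By_l)'By_i\approx\sigma^2\delta_{li}\quad(0\le l\le i).$$

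It follows that $q_{i+1}'By_i=\sigma+O(d^{-1/3})$. On the coefficients of $y_1,\dots,y_{2N-1}$, the matrix $M$ thus acts as $\sigma$ times a shift, plus a matrix of norm $O(Nd^{-1/3})$. Therefore,

$$M^jy_0=\sigma^{j-1}|By_0|\big(y_j+O(N^2d^{-1/3})\big),\qquad1\le j\le2N. \tag{A.1}$$

With probability tending to one, this holds simultaneously when $y_0$ is any coordinate vector and when $y_0=b/|b|$. We also have $|b|\to1$ and $|Bb|\to\alpha$ in probability.

Choose $\alpha_2\in(\alpha,\alpha_1)$. By (A.1), $\|M^j\|$ and $|M^jb|$ are at most $2\sigma^j$ for $j\le2N$. Hence $|M^j|\le2\sqrt d\,\sigma^j\le\alpha_2^j$ for $N\le j\le2N$ and large $d$. By submultiplicativity, $|M^j|\le\alpha_2^j$ for all $j\ge N$.

For fixed $i,j\ge0$, (A.1) also shows that each of

$$d^{-1}\operatorname{tr}\big((M^i)'M^j\big),\qquad\alpha^{-2}d^{-1}\operatorname{tr}\big((BM^i)'BM^j\big),\qquad(M^ib)'M^jb$$

converges to $\alpha^{2j}\delta_{ij}$. The $j$th Taylor coefficient of $\phi$ is at most $\alpha_1^{-j}\max|\phi|$ in modulus. Part 1 follows by dominated convergence and Parseval's identity.

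For part 2, we use the Gaussian min–max inequality [Gordon (1988)]. Let $u,v$ be $N(0,I/d)$ and let $\gamma$ be $N(0,1/d)$, independent of each other and of $G$. The inequality gives, for every $t$,

$$P\Big(\min_{|x|=1}|Ax|+\gamma\ge t\Big)\ge P\Big(\min_{|x|=1}\big(|\bar Ax+u|+v'x\big)\ge t\Big).$$

In probability, $|Bu|\to\alpha$, $|B'v|\to\alpha$ and $v'Bu\to0$. Put $y=\bar Ax+u$, so that $x=By-Bu$. Then $|y|\ge(1-\alpha-o(1))/|B|$, and

$$|y|+v'x\ge(1-\alpha-o(1))|y|-o(1)\ge\frac{(1-\alpha)^2}{|B|}-o(1),$$

uniformly in $x$. □

**A.4. Distance from a subspace.** Let $D$ be a deterministic $d\times d$ matrix, and let $\mathcal L$ be a deterministic subspace of dimension at most 3. Let $\zeta_1,\zeta_2$ be independent $N(0,I/d)$ vectors.

LEMMA A.4. *For all $C,\delta>0$, there are $c_1,c_2>0$, depending only on $C$ and $\delta$, such that the following holds with probability at least $1-c_1e^{-c_2d}$. For every matrix $D_0$ with $|D_0|\le C$ and $\operatorname{rank}(D-D_0)\le1$, and for all real $s_i,t_i$,*

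$$\operatorname{dist}\Big(\sum_{i=1}^2(s_iI+t_iD)\zeta_i,\ \mathcal L\Big)^2\ge\sum_{i=1}^2\big(\|s_iI+t_iD_0\|^2-\delta(s_i^2+t_i^2)\big).$$

PROOF. If the second largest singular value of $D$ exceeds $C$, no such $D_0$ exists. Otherwise, let $Q$ project onto the orthogonal complement of $\mathcal L$ and of a leading left singular vector of $D$. Then $|QD|\le C$, and the distance is at least $|Q\sum_i(s_iI+t_iD)\zeta_i|$.

The inner products among the four vectors $Q\zeta_i$, $QD\zeta_i$ are Gaussian quadratic forms whose matrices have bounded operator norm. Such a form deviates from its mean by any fixed amount with probability at most $c_1e^{-c_2d}$ [the Hanson–Wright inequality; see Rudelson and Vershynin (2013)]. Outside these events, the squared distance is at least

$$\sum_i\Big(\|Q(s_iI+t_iD)\|^2-\frac\delta2(s_i^2+t_i^2)\Big).$$

Finally, $Q(sI+tD)-(sI+tD_0)$ has rank at most 5 and operator norm at most $2(|s|+C|t|)$. Its norm $\|\cdot\|$ is therefore $O(d^{-1/2})(|s|+|t|)$. This proves the result for large $d$, and small $d$ is covered by increasing $c_1$. □
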